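\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[letterpaper,margin=25.4mm,includefoot]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=2pt,itemsep=0pt,parsep=0pt}
\setlist[enumerate,1]{label=\roman*)}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\net}{\mathsf{net}}
\newcommand{\conv}{\operatorname{conv}}

\title{The exact price of homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal bound in the \textsl{Homogeneous Wall Lemma} up to an absolute constant factor.

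Suppose that the vertices of a graph carry subsets of a set of $q$ colours. A flat wall is \emph{homogeneous} if each colour in its compass occurs inside each of its bricks. Let $f(q,k)$ be the least order that forces a flat wall to contain a homogeneous $k$-wall as a subgraph. Gorsky, Seweryn, and Wiederrecht [ICALP 2026] showed that $f(q,k)\in\Oh(q^4k^6)$. We prove that, uniformly for all $q\geq1$ and $k\geq3$,
\[
f(q,k)\in\Theta\Big(\max\{1,\,q-\log_2\log_2k\}^2\cdot k^{3-2^{1-q}}\Big).
\]
In particular, order $\Oh(q^2k^3)$ always suffices, and this is tight for $q\geq 2\log_2\log_2k$. The upper bound is algorithmic and preserves the tangle and the witness of flatness. The lower bound holds for planar graphs.
\end{abstract}

\section{Introduction}\label{sec:intro}
Many algorithms in the theory of graph minors follow a plan laid out by Robertson and Seymour \cite{RS95}. A graph of small treewidth is handled by dynamic programming. A graph of large treewidth contains a large clique minor or, after the deletion of a few apex vertices, a large \textsl{flat wall} \cite{RS95,KTW18}. Deep inside such a wall one looks for an \textsl{irrelevant vertex}, whose removal does not affect the answer.

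To see that a vertex is irrelevant, one moves a solution from one part of the wall to another. This requires all parts to offer the same features, such as neighbours of a given apex vertex. The features are modelled as colours, and the \textsl{Homogeneous Wall Lemma} supplies a smaller wall whose bricks all contain the same colours.

\paragraph{The price of homogeneity.}
With $q$ colours, the classical argument needs a wall of order $k^{\Oh(q)}$ to produce a homogeneous wall of order $k$ (see \cite{SST24}). Sau, Stamoulis, and Thilikos \cite{SST20} named this loss the price of homogeneity. Gorsky, Seweryn, and Wiederrecht \cite{GSW26} reduced it to $\Oh(q^4k^6)$ by letting the new wall be a subgraph of the old one that need not be a subwall. To our knowledge this is the best bound so far. They expected that it is not optimal and singled out the exponent of $q$ as the harder and more interesting one to improve.

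\paragraph{Our result.}
We lower the bound to $\Oh(q^2k^3)$ and show that neither exponent can be lowered further. When there are very few colours the true value is smaller, and we determine it in that range as well.

\subsection{A tight homogeneity lemma.}
A \emph{$q$-colorful graph} is a pair $(G,\chi)$ with $\chi\colon V(G)\to2^{[q]}$. A flat wall in $G$ is \emph{homogeneous} if there is a set $I\subseteq[q]$ such that its compass carries no colour outside $I$ and the interior of each of its bricks carries all colours of $I$. This is the notion used in \cite{GSW26}; the remaining terms are defined in Section~\ref{sec:prelim}. All logarithms are binary, and we put
\[
g(q,k)\coloneqq\max\{1,\,q-\log\log k\}^2\cdot k^{3-2^{1-q}}.
\]

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that the following holds for all $q\geq1$, $k\geq3$, and $n\geq C\cdot g(q,k)$. If $W_0$ is a flat $n$-wall in a $q$-colorful graph $(G,\chi)$, then there is a homogeneous $k$-wall $W_1\subseteq W_0$ that is flat with the same witness and whose tangle is a truncation of the tangle of $W_0$.

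Moreover, $W_1$ can be computed from $(G,\chi)$ and $W_0$ in time $\mathsf{poly}(q+k)\cdot(|G|+\|G\|)$.
\end{theorem}

Let $f(q,k)\geq k$ be the least integer such that such a wall $W_1$ exists whenever $n\geq f(q,k)$.

\begin{theorem}\label{thm:lower}
There is an absolute constant $c>0$ such that $f(q,k)\geq c\cdot g(q,k)$ for all $q\geq1$ and $k\geq3$. This remains true if $G$ is planar and the requirements on the witness and the tangle of $W_1$ are dropped.
\end{theorem}

Thus one, two, and three colours cost $\Theta(k^2)$, $\Theta(k^{5/2})$, and $\Theta(k^{11/4})$, respectively. Each further colour halves the distance of the exponent from $3$. After about $\log\log k$ colours the price has reached $\Theta(k^3)$, and from there it grows quadratically in the number of additional colours.

\subsection{Consequences of our result.}
Theorem~\ref{thm:upper} has the same conclusion as \cite[Theorem~1.1]{GSW26}, so it can replace that theorem in its applications. These include the speed-up of the algorithms of Morelle, Sau, Stamoulis, and Thilikos \cite{MSST23} described in \cite{GSW26}, and the work of Cavallaro, Gorsky, Kreutzer, Thilikos, and Wiederrecht \cite{CGKTW26} on \textsc{Disjoint Paths}. For instance, homogenising with respect to the neighbourhoods of an apex set $A\neq\emptyset$ now needs a flat wall of order $\Oh(|A|^2k^3)$.

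It was also suggested in \cite{GSW26} that an exponential bound might be unavoidable if $W_1$ has to be a subwall. Proposition~\ref{prop:subwall} confirms this with a short example.

\subsection{A short overview of our proof.}
Think of $W_0$ as a fine grid in the plane, scaled so that a unit square has room for $\Theta(k)$ parallel paths.

\paragraph{Step 1: Discard rare colours.}
As in \cite{GSW26}, we maintain a clean region made of horizontal and vertical strips, remove the strips in which a rare colour occurs, and trim the rest. We change the accounting in two ways. First, a minimum cut selects a whole set $J$ of rare colours, which can be removed at a cost of $\Oh(k^2)$ strips \textsl{per colour}. The same kind of Hall-type counting underlies Lindstr\"om's theorem on subfamilies with equal unions \cite{Lin72}. Second, strips are removed only locally. The region may then fall apart, and we keep a component with a small ratio of boundary to area. The isoperimetric inequality shows that this ratio $\delta$ grows to at most $\delta+\Oh(k|J|\delta^2)$. This recurrence is the source of the function $g$.

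\paragraph{Step 2: Share out the remaining colours.}
If there is no small cut, a maximum flow provides many private occurrences of every remaining colour. The rounding method of Beck and Fiala \cite{BF81} divides them fairly among $k$ disjoint connected sets.

\paragraph{Step 3: Wrap a wall around a tree.}
We connect the chosen occurrences by a tree with one branch for each of the $k$ sets. The horizontal paths of $W_1$ are contours of a growing sequence of subtrees, and its vertical paths cross the stems of the branches. This needs only $\Oh(k)$ parallel paths at any place.

\paragraph{The lower bound.}
A colour that occurs on too few bricks must be avoided by every homogeneous wall. We line up such bricks to form fences that the centre of the wall cannot cross. Every enclosure has its own supply of rare bricks for the next colour, which gives the doubly exponential convergence to $k^3$. Further colours thicken the fence posts, which gives the quadratic growth in $q$.

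\section{Preliminaries}\label{sec:prelim}
Graphs are finite and simple, apart from the lattices of Section~\ref{sec:lattices}. We write $[m]=\{1,\dots,m\}$, while $[x,y]$ is a real interval. We use two standard facts about plane graphs (see \cite{MT01}). Every face of a connected plane graph has a connected boundary. A subdivision of a $3$-connected planar graph has a unique embedding in the sphere, and deleting a facial cycle leaves it connected.

\subsection{Walls and tangles}
Let $n\geq3$. Take the grid on $[n]\times[2n]$, delete the edge between $(i,j)$ and $(i+1,j)$ whenever $i+j$ is odd, and delete the two vertices of degree one. The result is the \emph{elementary $n$-wall}, and its subdivisions are the \emph{$n$-walls}. The rows give the \emph{horizontal paths} $P_1,\dots,P_n$. The \emph{vertical path} $Q_j$ is the $P_1$--$P_n$ path in columns $2j-1$ and $2j$. In the natural drawing, the \emph{perimeter} bounds the outer face and the \emph{bricks} bound the other faces. Brick $(i,j)\in[n-1]^2$ lies between $P_i,P_{i+1}$ and between $Q_j,Q_{j+1}$. Every wall is a subdivision of a $3$-connected planar graph. A \emph{subwall} is a wall whose horizontal and vertical paths are subpaths of horizontal and vertical paths, respectively.

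Let $W\subseteq G$ be an $n$-wall with perimeter $C_P$. For a cycle $C$, a \emph{$C$-bridge} is a chord of $C$, or a component of $G-V(C)$ together with its edges to $C$ and their ends. The \emph{compass} of $W$ is the union of $C_P$ and the $C_P$-bridge containing $W-V(C_P)$. The \emph{interior} of a brick $B$ is the union of the $B$-bridges contained in the compass, with $V(B)$ deleted.

The \emph{tangle} of $W$ \cite{RS91} consists of the separations $(A,B)$ of $G$ with $|A\cap B|<n$ for which $B\setminus A$ contains a horizontal and a vertical path of $W$. A \emph{truncation} of a tangle is a tangle contained in it.

\subsection{Almost embeddings and flatness}
A \emph{rendition} $\rho$ of $G$ in the sphere consists of finitely many closed disks, the \emph{cells}, and finitely many points on their boundaries, the \emph{nodes}. Distinct cells meet only in nodes, and the nodes are identified with distinct vertices of $G$. Each cell $c$ has a subgraph $\sigma(c)$ that contains the nodes of $c$. These subgraphs are edge-disjoint, their union is $G$, and $\sigma(c)$ meets the others only in nodes of $c$. A cell with more than three nodes is a \emph{vortex}.

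A cycle is \emph{grounded} if it uses no edge of a vortex and lies in no single $\sigma(c)$. Its \emph{trace} is the simple closed curve obtained by replacing each maximal subpath in some $\sigma(c)$ by an arc with the same ends. This arc runs just outside $c$, along a part of its boundary that contains no further node. A wall $W$ is \emph{flat}, \emph{witnessed} by $\rho$, if
\begin{itemize}
\item $\rho$ has a single vortex $c_0$ and all cycles of $W$ are grounded,
\item the cells with edges of $W$ lie in a vortex-free disk whose boundary meets cells only in nodes, and
\item the trace of the perimeter separates $c_0$ from all nodes of $W$ that are not on the perimeter.
\end{itemize}
Flatness enters our proof only through the following standard observation. The words inside and outside refer to the natural drawing of $W$.

\begin{lemma}\label{lem:flat}
Let $W$ be a wall of order at least $4$ that is flat in $G$, witnessed by $\rho$.
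\begin{enumerate}
\item If $C,C',C''$ are disjoint cycles of $W$ with $C'$ inside and $C''$ outside $C$, then $C'$ and $C''$ lie in different components of $G-V(C)$.
\item If $W'\subseteq W$ is a wall whose perimeter bounds its outer face, then $\rho$ witnesses that $W'$ is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\neq c_0$, the graph $W\cap\sigma(c)$ is a forest with at most three nodes, so it can be drawn in $c$. This embeds $W$ in the sphere. Fix a point $\infty$ in the interior of $c_0$. A cycle $C$ of $W$ is homotopic to its trace by a homotopy that avoids $\infty$ and all nodes not on $C$. Hence $C$ and its trace separate the same such nodes from $\infty$.

Every cycle of $W$ contains a node, and some brick is disjoint from the perimeter. Applying the above to the perimeter shows that $\infty$ lies in the face bounded by it. By uniqueness of the embedding, a node of $W-V(C)$ is therefore inside $C$ if and only if the trace of $C$ separates it from $c_0$. This gives ii), as the other conditions pass to subgraphs. For i), note that a path of $G-V(C)$ between two nodes passes from cell to cell through nodes that are not on the trace. So it stays on one side of the trace.
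\end{proof}

\subsection{Lattices}\label{sec:lattices}
Distances in $\R^2$ are measured in the maximum norm, and $A^{+r}$ is the set of points at distance at most $r$ from $A$. The \emph{$\lambda$-lattice} is the plane square grid with vertex set $\lambda\Z^2$. We identify its subgraphs with their drawings. A \emph{$\lambda$-complex} is a non-empty finite union of its vertices, closed edges, and closed squares. Disjoint $\lambda$-complexes have distance at least $\lambda$.

A $\lambda$-complex $A$ is \emph{contractible} if both $A$ and $\R^2\setminus A$ are connected. In that case, for $0<r<\lambda/2$, the set $A^{+r}$ is a regular neighbourhood of $A$. So it is a closed disk, and its boundary consists of the points at distance exactly $r$ from $A$.

\begin{lemma}\label{lem:hang}
Let $U$ be a connected $\lambda$-complex and let $A_1,\dots,A_m\subseteq U$ be disjoint contractible $\lambda$-complexes. Then $U^{+\lambda/3}$ contains a tree $T$ and edges $e_1,\dots,e_m$ of the $(\lambda/3)$-lattice such that $T$ is disjoint from all $A_i$, and $e_i$ leads from a highest vertex of $A_i$ upwards to a vertex of $T$.
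\end{lemma}
\begin{proof}
The disks $A_i^{+\lambda/3}$ are disjoint and are bounded by cycles of the $(\lambda/3)$-lattice. Take the part of this lattice in $U^{+\lambda/3}$ and remove the interiors of the disks. The resulting graph is connected, because any path can be rerouted along the bounding cycles. Let $T$ be a spanning tree of it. The upward edge at a highest vertex of $A_i$ ends on the boundary of $A_i^{+\lambda/3}$, and hence in $T$.
\end{proof}

Note that the union of $T$ with any of the sets $e_i\cup A_i$ is a contractible $(\lambda/3)$-complex.

\subsection{Balancing vectors}
The next lemma is a known multiple-choice form of the Beck--Fiala theorem \cite{BF81}; compare B\'ar\'any and Grinberg \cite{BG81}. We include the usual proof.

\begin{lemma}\label{lem:BF}
Let $V_1,\dots,V_m$ be finite non-empty families of vectors of $\ell_1$-norm at most $t$, with averages $\bar v_1,\dots,\bar v_m$. In polynomial time one can choose $v_i\in V_i$ such that $\|\sum_i(v_i-\bar v_i)\|_\infty\leq2t$.
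\end{lemma}
\begin{proof}
Give each member of $V_i$ the weight $1/|V_i|$. A vector is \emph{floating} while its weight is strictly between $0$ and $1$. A coordinate is \emph{active} while the absolute values of the floating vectors in it sum to more than $2t$. If $r\geq1$ vectors are floating, then at most $r/2$ families contain one, and fewer than $r/2$ coordinates are active. So we can move the floating weights along a line, preserving the total weight of each family and the weighted sum in each active coordinate, until another weight reaches $0$ or $1$. Repeat this until nothing floats. A coordinate changes only after it has become inactive, and then by at most $2t$ in total.
\end{proof}

\begin{corollary}\label{cor:BF}
Let $(y_x)_{x\in\Z^2}$ be non-negative vectors of $\ell_1$-norm at most $t$, finitely many of them non-zero, with sum $y$. Then, with inequalities read in each coordinate,
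\begin{enumerate}
\item there is a set $X\subseteq\Z^2$ with pairwise distances at least $2$ and $\sum_{x\in X}y_x\geq y/256-3t$, and
\item for each $k$, the vectors can be split into $k$ classes, each with sum at least $y/k-2t$.
\end{enumerate}
\end{corollary}
\begin{proof}
There are four tilings of $\Z^2$ by $(2\times2)$-squares, and any two points at distance $1$ share a square in one of them. For each tiling in turn, use Lemma~\ref{lem:BF} to keep one vector per square and set the other three to zero. Each round turns a sum $y'$ into at least $y'/4-2t$, which gives i). For ii), apply the lemma to the families formed by the $k$ vectors $(0,\dots,0,y_x,0,\dots,0)$.
\end{proof}

\section{Sorting out colours}\label{sec:sort}
This section carries out Steps 1 and 2. Fix $q\geq1$ and $k\geq3$. A \emph{board} of size $N$ assigns a \textsl{non-empty} set $\psi(v)\subseteq[q]$ to each point $v\in\Z^2\cap[0,N]^2$.

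A \emph{rainbow system} consists of a set $I\subseteq[q]$, a connected subgraph $\Gamma$ of the $1$-lattice, disjoint non-empty connected subgraphs $D_1,\dots,D_k$ of $\Gamma$, and \emph{terminals} $v(i,j,a)\in V(D_i)$ for $i\in[k]$, $j\in[k-1]$, and $a\in I$, such that
\begin{description}
\item[S1] every $v\in\Z^2\cap V(\Gamma)^{+1}$ lies on the board and has $\psi(v)\subseteq I$,
\item[S2] $a\in\psi(v(i,j,a))$ for all $i,j,a$, and
\item[S3] terminals with different triples of indices have distance at least $2$.
\end{description}
Our aim is the following.

\begin{proposition}\label{prop:system}
There is an integer $N\in\Oh(g(q,k)/k)$ such that every board of size $N$ has a rainbow system. One can be found in time $\mathsf{poly}(q+k)$.
\end{proposition}

\subsection{Layouts}
We record the clean region as a collection of overlapping square windows, each with its own list of defective lines. Let $s\geq1$ and $0\leq t\leq s$ be integers, and put $S\coloneqq300ks$. The parameter $t$ counts rounds of trimming, and $s$ is the number of rounds for which the windows have room.

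An \emph{$(s,t)$-layout} consists of a non-empty set $U\subseteq\Z^2$ and a finite set $E_p\subseteq\Z$ for each $p\in U$, such that each \emph{window} $Sp+[-S,S]^2$ lies in $[0,N]^2$. For integers $r,b\geq0$, obtain $X_p(r,b)$ from $\Z\cap[-S,S]$ by first deleting all integers within distance $r$ of $E_p$, and then deleting the $b$ smallest and the $b$ largest remaining ones. With $X=X_p(r,b)$, let
\[
\net_p(r,b)\coloneqq Sp+\big((X\times\conv X)\cup(\conv X\times X)\big).
\]
This is a connected (or empty) subgraph of the $1$-lattice. The \emph{support} of the layout is $\bigcup_{p\in U}\net_p(t,3kt)$. A \emph{palette} of the layout is any set $I\subseteq[q]$ containing all colours on the vertices of the support.

Let $\partial U$ be the set of edges of the $1$-lattice with exactly one end in $U$. The \emph{weight} of the layout is
\[
w\coloneqq|\partial U|+\frac1k\sum_{p\in U}|E_p|,
\]
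and its \emph{density} is $w/|U|$. The layout is \emph{tidy} if $U$ is connected in the $1$-lattice and $|E_p|<5k$ for all $p\in U$.

\begin{observation}\label{obs:net}
Every $(s,t)$-layout has the following properties.
\begin{enumerate}
\item Enlarging $E_p$, $r$, or $b$ can only shrink $\net_p(r,b)$.
\item Every point of $\Z^2$ within distance $1$ of a vertex of $\net_p(r+1,b+1)$ lies in $\net_p(r,b)$.
\item If the layout is tidy, $r\leq s$, and $b\leq3ks$, then $X_p(r,b)$ misses at most $S/10$ integers of $[-S,S]$. In particular, $\conv X_p(r,b)\supseteq[-0.9S,0.9S]$.
\item If the density is at most $\delta$, then $|U|\geq16/\delta^2$.
\item If the density is at most $\delta\leq1$, then restricting to a suitable subset of $U$ gives a tidy layout of density at most $\delta$.
\end{enumerate}
\end{observation}
\begin{proof}
An integer survives the second deletion if and only if it survives the first and has at least $b$ survivors of the first on either side. This gives i). It also shows that $x\in X_p(r+1,b+1)$ implies $x-1,x,x+1\in X_p(r,b)$, which gives ii). For iii), at most $5k(2s+1)+6ks\leq S/10$ integers are deleted. Every row and column meeting $U$ contains two edges of $\partial U$, so $|\partial U|\geq4\sqrt{|U|}$, which gives iv).

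For v), deleting a point $p$ with $|E_p|\geq5k$ adds at most four edges to $\partial U$, so it lowers $w$ by at least $1\geq\delta$. The density thus stays at most $\delta$, and by iv) the set $U$ never becomes empty. When no such point is left, take a component of least density; the weight is additive over components.
\end{proof}

Once the windows have used up their room, we replace them by fresh ones.

\begin{lemma}\label{lem:reset}
Suppose that an $(s,t)$-layout has density at most $\delta$, where $60s\delta\leq1$, and palette $I$. Then there is a $(1,0)$-layout of density at most $60s\delta$ with palette $I$.
\end{lemma}
\begin{proof}
We may assume that the layout is tidy. Let $U^\circ$ be the set of $p\in U$ for which all nine points of $\Z^2\cap\{p\}^{+1}$ lie in $U$. Each point of $U\setminus U^\circ$ is equal or adjacent to the end in $U$ of an edge of $\partial U$. Hence $|U\setminus U^\circ|\leq4|\partial U|$ and $|\partial U^\circ|\leq17|\partial U|$. Let
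\[
U'\coloneqq\{sp+z : p\in U^\circ,\ z\in\{0,\dots,s-1\}^2\}.
\]
The new window of $p'=sp+z$ lies in the old window of $p$. It is therefore covered by the nine squares $S\tilde p+[-S/2,S/2]^2$ with $\tilde p\in\Z^2\cap\{p\}^{+1}$.

Call a horizontal or vertical lattice line \emph{spoiled at $\tilde p$} if its offset from $S\tilde p$ is within distance $t$ of $E_{\tilde p}$. There are at most $2(2t+1)|E_{\tilde p}|\leq6s|E_{\tilde p}|$ such lines. Let $E'_{p'}$ consist of the offsets from $300kp'$ of all lines spoiled at one of the nine points $\tilde p$. A vertex of the new support in the window of $p'$ lies in one of the nine squares, and on a line that is not spoiled at the corresponding $\tilde p$. By Observation~\ref{obs:net} iii), it lies in $\net_{\tilde p}(t,3kt)$. So $I$ is a palette of the new layout.

Finally, $|\partial U'|=s|\partial U^\circ|\leq17s|\partial U|$ and $\sum|E'_{p'}|\leq s^2\cdot9\cdot6s\sum|E_p|$, so the new weight is at most $54s^3w$. As $|U'|\geq s^2(1-4\delta)|U|\geq0.9s^2|U|$, the new density is at most $60s\delta$.
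\end{proof}

\subsection{Routing through a layout}
Consider a tidy $(s,t)$-layout with $t<s$, and put
\begin{equation}\label{eq:gamma}
\Gamma\coloneqq\bigcup_{p\in U}\net_p(t+1,3kt+1),\qquad
\Gamma^*\coloneqq\bigcup_{p\in U}\net_p(t+1,3k(t+1))\subseteq\Gamma.
\end{equation}
The graph $\Gamma$ is connected. Indeed, the windows of adjacent points overlap in half their width, so their nets intersect by Observation~\ref{obs:net} iii).

A \emph{tile} is a closed square of the $S$-lattice. Let $R_p$ be the convex hull of $\net_p(t+1,3k(t+1))$. This square contains $Sp+[-0.9S,0.9S]^2$ and lies in the interior of the window of $p$. So it meets exactly the four tiles with corner $Sp$.

\begin{lemma}\label{lem:route}
Suppose that some pairwise disjoint tiles are selected, each containing a vertex of $\Gamma^*$, and that each is given a \emph{level} in $[k]$. Then $\Gamma$ has disjoint non-empty connected subgraphs $D_1,\dots,D_k$ such that $D_i$ contains all vertices of $\Gamma^*$ in the tiles of level $i$.
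\end{lemma}
\begin{proof}
We first show that $\Gamma$ is hard to cross:
\begin{quote}
$(\ast)$\quad A curve that starts in some $R_p$ and reaches distance $S/5$ from its starting point has at least $2k+2$ points in $\Gamma$.
\end{quote}
Let $X=X_p(t+1,3kt+1)$. Stop the curve as soon as it reaches distance $S/5$ or the boundary of $Sp+(\conv X)^2$. In the first case, one coordinate, relative to $Sp$, has run through at least $S/5$ integers, and at least $S/10$ of them belong to $X$. In the second case, one coordinate has run through the $3k-1\geq2k+2$ largest or smallest elements of $X$. Each of these values gives a point of $\Gamma$, which proves $(\ast)$.

\medskip\noindent\textbf{A tree with the tiles as leaves.}
For $p\in U$, join the centres of the four tiles at $Sp$ into a $4$-cycle by straight edges. Take the union of these cycles and delete the centres of the selected tiles. Each cycle loses at most one vertex, and the cycles of adjacent points share two vertices. So the remaining graph is connected. Let $T$ be a spanning tree of it; $T$ is disjoint from the selected tiles. For each selected tile $\tau$, choose an edge $e_\tau$ of one of the $4$-cycles that joins the centre of $\tau$ to $T$.

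For $i\in\{0,\dots,k\}$, let $\tilde A_i$ be the union of $T$ and the sets $e_\tau\cup\tau$ for all $\tau$ of level at most $i$. This is a contractible $(S/2)$-complex, disjoint from the tiles of higher level. Put $A_i\coloneqq\tilde A_i\cap\bigcup_pR_p$. The set $A_i$ contains $T$ and the edges $e_\tau$ of $\tilde A_i$. Each non-empty set $\tau\cap R_p$ is a rectangle containing the centre of $\tau$. So $A_i$ is connected.

\medskip\noindent\textbf{Growing layers of faces.}
Let $K_0\coloneqq\emptyset$. For $j\in[2k]$, let $K_j$ be the union of the closures of all faces of $\Gamma$ whose closure meets $K_{j-1}\cup A_{\lfloor j/2\rfloor}$. Then $K_j$ is connected and contains $K_{j-1}\cup A_{\lfloor j/2\rfloor}$ in its interior. By induction, each point of $K_j$ is joined to $A_{\lfloor j/2\rfloor}$ by a curve with at most $j+1\leq2k+1$ points in $\Gamma$. By $(\ast)$, the set $K_j$ lies in the disk $\tilde A_{\lfloor j/2\rfloor}^{+S/5}$.

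Let $O_j$ be the unbounded component of $\R^2\setminus K_j$. It contains the complement of that disk, and hence all tiles of level greater than $\lfloor j/2\rfloor$. Since $K_{j-1}$ lies in the interior of $K_j$, we have $\overline{O_j}\subseteq O_{j-1}$. The graph $\Gamma\cap K_j$ is the union of the boundaries of the faces forming $K_j$, so it is connected. Its outer face is $O_j$. Thus the boundary of $O_j$ is a non-empty connected subgraph of $\Gamma$.

Now let $D_i\coloneqq\Gamma\cap(\overline{O_{2i-1}}\setminus O_{2i})$. These subgraphs are disjoint, because $\overline{O_{2i+1}}\subseteq O_{2i}$. The graph $D_i$ contains the boundaries of $O_{2i-1}$ and $O_{2i}$. A path of $\Gamma$ that leaves $D_i$ through one of these boundaries can only return through the same one, so it can be rerouted inside $D_i$. Hence $D_i$ is connected. Finally, a vertex of $\Gamma^*$ in a tile of level $i$ lies in $O_{2i-1}$ and in $A_i\subseteq K_{2i}$, and therefore in $D_i$.
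\end{proof}

\subsection{Discarding colours}
Put $c_1\coloneqq2^{19}$. The next lemma is the main step of the sorting procedure.

\begin{lemma}\label{lem:step}
Suppose that an $(s,t)$-layout with $t<s$ has density at most $\delta$ and palette $I$, where $\delta+c_1k|I|\delta^2\leq1$. Then either there is a rainbow system, or for some $i\in[|I|]$ there is an $(s,t+1)$-layout of density at most $\delta+c_1ki\delta^2$ with a palette of size $|I|-i$.
\end{lemma}
\begin{proof}
We may assume that the layout is tidy. Define $\Gamma$ and $\Gamma^*$ by \eqref{eq:gamma}, and assign each vertex of $\Gamma^*$ to one tile containing it. Let $M\coloneqq2^{18}k^2$. Consider the network with the following arcs:
\begin{itemize}
\item from the source to each colour $a\in I$, with capacity $M$,
\item from $a$ to each $v\in V(\Gamma^*)$ with $a\in\psi(v)$, with infinite capacity,
\item from each $v$ to its tile, with capacity $1$, and
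\item from each tile to the sink, with capacity $k$.
\end{itemize}

\medskip\noindent\textbf{Case 1: There is a flow of value $M|I|$.}
An integral flow gives $M|I|$ distinct vertices of $\Gamma^*$, each labelled with one of its colours. Every label in $I$ is used $M$ times, and at most $k$ of the vertices are assigned to any one tile.

Apply Corollary~\ref{cor:BF} i) to the unit vectors recording the labels. This leaves at least $M/256-3$ vertices of each label, with pairwise distances at least $2$. Now give each tile the vector counting the labels of its remaining vertices; its $\ell_1$-norm is at most $k$. Corollary~\ref{cor:BF} i) selects pairwise disjoint tiles that keep at least $M/2^{16}-1-3k$ vertices of each label. Corollary~\ref{cor:BF} ii) divides these tiles into $k$ levels, each of which has at least
\[
\frac{4k^2-1-3k}{k}-2k\ \geq\ k-1
\]
vertices of each label. Take $D_1,\dots,D_k$ from Lemma~\ref{lem:route}, and choose the terminals of $D_i$ among the labelled vertices of level $i$. Then \textbf{S2} and \textbf{S3} hold, and \textbf{S1} follows from Observation~\ref{obs:net} ii).

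\medskip\noindent\textbf{Case 2: There is a cut of capacity less than $M|I|$.}
Let $J$ be the set of colours on the source side. Let $B$ and $\mathcal T$ be the sets of vertices and tiles whose outgoing arcs are in the cut. Then
\[
|B|+k|\mathcal T|<M|J|,
\]
so $J\neq\emptyset$. Every vertex of $\Gamma^*$ with a colour in $J$ belongs to $B$ or lies in a tile of $\mathcal T$.

For each $v\in B$ and each of the at most four $p$ with $v\in R_p$, add both coordinates of $v-Sp$ to $E_p$. Then delete from $U$ every $p$ for which $Sp$ is a corner of a tile in $\mathcal T$. Let $U'$ be the remaining set and $w'$ the new weight. With parameters $(s,t+1)$, the new support lies in $\Gamma^*$ and avoids $B$ and all tiles of $\mathcal T$. So $I\setminus J$ is a palette.

Put $\delta'\coloneqq\delta+c_1k|J|\delta^2\leq1$. Deleting a point of $U$ raises $w-\delta'|U|$ by at most $5$. Using Observation~\ref{obs:net} iv), we obtain
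\[
w'-\delta'|U'|\ \leq\ (\delta-\delta')|U|+20|\mathcal T|+\frac{8|B|}{k}\ <\ -16c_1k|J|+\frac{20M|J|}{k}\ <\ 0.
\]
Hence $U'\neq\emptyset$, and the new density is at most $\delta'$.
\end{proof}

We use this lemma in two ways. For the last $\log\log k-\Oh(1)$ colours, we renew the windows after every step, and the density is essentially squared each time. For all earlier colours we keep the same windows, and the density grows only additively. Put
\[
z_j\coloneqq k^{2^{1-j}}\ \ (j\geq1),\qquad z_0\coloneqq k,\qquad \gamma\coloneqq\frac1{240c_1}.
\]
Let $\ell$ be the largest $j\geq1$ with $z_j\geq120$, and let $\ell\coloneqq1$ if there is none.

\begin{lemma}\label{lem:few}
Let $0\leq j\leq\ell$. If a $(1,0)$-layout has density at most $\gamma z_j/k$ and a palette of size $j$, then there is a rainbow system.
\end{lemma}
\begin{proof}
Suppose first that $j\leq1$. Make the layout tidy and let $\Gamma\coloneqq\net_p(1,1)$ for some $p\in U$. Since $\psi$ takes non-empty values, all vertices of the support carry the same single colour. By Observation~\ref{obs:net} iii), we can take $k$ horizontal lines of $\Gamma$ at pairwise distance at least $2$ as $D_1,\dots,D_k$, with $k-1$ suitably spaced terminals on each.

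Now let $j\geq2$, so that $z_j\geq120$, and put $\delta\coloneqq\gamma z_j/k$. For every $i\in[j]$,
\[
60(\delta+c_1ki\delta^2)=\frac\gamma k\Big(60z_j+\frac i4z_j^2\Big)\leq\frac\gamma k\cdot\frac{2+i}4\,z_j^2\leq\frac{\gamma z_{j-i}}k\leq1.
\]
Here we used $z_{j-i}\geq z_j^2$ for $i\leq2$, and $z_{j-i}\geq z_j^{2^{i-1}}\geq iz_j^2$ for $i\geq3$. So Lemma~\ref{lem:step} applies. Unless it returns a rainbow system, Lemma~\ref{lem:reset} turns its output into a $(1,0)$-layout of density at most $\gamma z_{j-i}/k$ with a palette of size $j-i$. We finish by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:system}]
Taking $U=[u]^2$ and all $E_p$ empty gives an $(s,0)$-layout of density $4/u$ with palette $[q]$ on any board of size $300ks(u+1)$. So any density $\delta\leq1$ can be achieved with $N\in\Oh(ks/\delta)$. If $q\leq\ell$, we take $s=1$ and $\delta=\gamma z_q/k$ and apply Lemma~\ref{lem:few}. Here $N\in\Oh(k^2/z_q)$, as required.

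Now suppose that $q>\ell$. Put $s\coloneqq q-\ell$ and start with an $(s,0)$-layout of density at most $\delta_0\coloneqq\gamma/(180sk)$, so that $N\in\Oh(s^2k^2)$. We apply Lemma~\ref{lem:step} as long as the number $d$ of discarded colours is less than $s$. Each application discards a colour, so $t\leq d<s$ whenever we apply it. We claim that the density stays at most $\delta\coloneqq\delta_0(1+d/s)$. Indeed, while $d<s$ we have $\delta\leq2\delta_0$, and so
\[
c_1ki\delta^2\leq4c_1k\delta_0^2\,i\leq\delta_0\,i/s\qquad\text{for all }i\geq0.
\]
This also verifies the hypothesis of Lemma~\ref{lem:step}, since $\delta_0(1+q/s)\leq\delta_0(2+\ell)\leq1$.

Unless a rainbow system is found, we stop with $d=s+e$ for some $0\leq e\leq\ell$. The palette then has size $\ell-e$, and the density is at most $\delta_0(2+e)$. Lemma~\ref{lem:reset} gives a $(1,0)$-layout of density at most
\[
\frac\gamma k\cdot\frac{2+e}3\leq\frac{\gamma z_{\ell-e}}k.
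\]
The inequality is trivial for $e\leq1$. For $e\geq2$ we have $\ell\geq2$, so $z_{\ell-e}\geq120^{2^{e-1}}\geq e$. Now Lemma~\ref{lem:few} gives a rainbow system.

It remains to compare $s^2k^2$ with $g(q,k)/k$. We have $z_q\leq z_{\ell+1}=k^{2^{-\ell}}<120$. Hence $k^2\leq120k^{2-2^{1-q}}$ and $\ell>\log\log k-3$. The latter gives $s\leq4\max\{1,q-\log\log k\}$, so $N\in\Oh(g(q,k)/k)$.

The whole procedure consists of $\Oh(q)$ computations of maximum flows, components, and faces, together with a bounded number of applications of Lemma~\ref{lem:BF}. All objects have size $\mathsf{poly}(q+k)$.
\end{proof}

\section{Wrapping a wall around a rainbow}\label{sec:wrap}
We now carry out Step 3. Put $\eta\coloneqq1/(72k)$. The \emph{block} of $v\in\Z^2$ is the square $v+[-\frac12,\frac12]^2$. A \emph{lattice wall} is a $k$-wall in the $\eta$-lattice whose perimeter bounds its outer face and whose horizontal paths all have diameter at least $k\eta$.

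\begin{lemma}\label{lem:wrap}
For every rainbow system there is a lattice wall $H$ such that
\begin{enumerate}
\item the closed disk bounded by the perimeter of $H$ lies in $V(\Gamma)^{+1}$, and
\item for every brick $B$ of $H$ and every $a\in I$, the open disk bounded by $B$ contains the block of some terminal $v(i,j,a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{The branches.}
Let $U_i$ be the union of $D_i$ and the blocks of its terminals. By \textbf{S3}, the blocks of all terminals are disjoint. The block of $v$ meets the $1$-lattice only in $v$ and the edges at $v$. So $U_1,\dots,U_k$ are disjoint connected $\frac12$-complexes in $V(\Gamma)^{+1/2}$.

Apply Lemma~\ref{lem:hang} to $U_i$ and its terminal blocks, and call the resulting tree $T_i$. For $0\leq j\leq k-1$, let $F_{i,j}$ consist of $T_i$, the blocks of all $v(i,j',a)$ with $j'\leq j$, and the edges joining these blocks to $T_i$. These are contractible $\frac16$-complexes in $U_i^{+1/6}$. In particular, they are disjoint for different $i$. Every highest vertex of $F_{i,k-1}$ belongs to $T_i$, because each block is attached by an upward edge.

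\medskip\noindent\textbf{The trunk.}
Apply Lemma~\ref{lem:hang} again, to the connected $\frac16$-complex $V(\Gamma)^{+2/3}$ and the sets $F_{i,k-1}$. We obtain a tree $T$ and vertical edges $e_1,\dots,e_k$ of the $\frac1{18}$-lattice, where $e_i$ joins $T_i$ to $T$. So for $0\leq j\leq k-1$,
\[
F_j\coloneqq T\cup\bigcup_{i\in[k]}(e_i\cup F_{i,j})
\]
is a contractible $\frac1{18}$-complex. For $j\in[k]$, put $\Delta_j\coloneqq F_{j-1}^{+j\eta}$. Since $k\eta=\frac1{72}$, each $\Delta_j$ is a closed disk bounded by a cycle $C_j$ of the $\eta$-lattice, and $\Delta_j$ lies in the interior of $\Delta_{j+1}$. Moreover $\Delta_k\subseteq V(\Gamma)^{+1}$, because $\frac23+\frac1{18}+\frac1{72}<1$.

\medskip\noindent\textbf{The rungs.}
Let $L_i$ be the horizontal segment of length $2k\eta$ centred at the midpoint of $e_i$. It is a path of the $\eta$-lattice. The two squares of the $\frac1{18}$-lattice at $e_i$ do not belong to any $F_j$, as they meet $T$ and the terminal blocks do not. Hence the distance of a point of $L_i$ from $F_j$ equals its distance from $e_i$. It follows that $L_i$ meets each $C_j$ in exactly two points. It contains two paths from $C_1$ to $C_k$, which we call \emph{rungs}. The $k$ cycles and the $2k$ rungs form a subdivided cylindrical grid.

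The segment $L_i\cap\Delta_j$ cuts $\Delta_j$ into two disks, and it meets $F_{j-1}$ only where it crosses $e_i$. One of these disks, say $\Delta_{i,j}$, contains $F_{i,j-1}$. The other contains $T$ and all edges $e_{i'}$ with $i'\neq i$, and hence all other segments $L_{i'}\cap\Delta_j$. So the two rungs of $L_i$ are consecutive in the cylindrical grid. Call the sector between them on the side of $F_{i,0}$ \emph{rich}. Every rung bounds exactly one rich sector, so every second sector is rich.

The face of this sector between $C_j$ and $C_{j+1}$ is the interior of $\Delta_{i,j+1}$ with $\Delta_j$ removed. The block of $v(i,j,a)$ lies in $F_{i,j}$, and thus in the interior of $\Delta_{i,j+1}$. It has distance at least $\frac1{18}$ from $F_{j-1}$, so it is disjoint from $\Delta_j$. Therefore this face contains the blocks of $v(i,j,a)$ for all $a\in I$.

\medskip\noindent\textbf{The wall.}
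Delete the arcs of all cycles $C_j$ in one sector that is not rich. What remains is a subdivided $(k\times2k)$-grid whose bounded faces are those of the other $2k-1$ sectors. Let $H$ be the $k$-wall obtained from it as in the definition of the elementary wall. Its perimeter bounds its outer face and lies in the disk $\Delta_k$, which gives i). Each brick encloses two faces from neighbouring sectors. One of these is rich, which gives ii).

The $j$th horizontal path of $H$ contains the arc of $C_j$ between the third and fourth rungs. Together with a part of some $L_i$, this arc bounds $\Delta_{i,j}$. That disk contains the lower end of $e_i$, which lies $\frac1{36}$ below $L_i$. So the arc has diameter at least $\frac1{36}\geq k\eta$.
\end{proof}

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:proof}
It remains to translate between flat walls and the plane. Take $N$ from Proposition~\ref{prop:system}, and let $W_0$ be a flat $n$-wall in $(G,\chi)$ with
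\[
n\geq216k(N+2)+1.
\]
The right-hand side is in $\Oh(g(q,k))$.

\paragraph{Positions.}
In the elementary wall, group $(i,2j-1)$ with $(i,2j)$ for all $i,j\in[n]$. In $W_0$, add the internal vertices of each subdivided edge to the group of one of its ends. Each group induces a tree, and contracting these trees turns the plane graph $W_0$ into the $(n\times n)$-grid. Identify this grid with a square part of the $(\eta/3)$-lattice that covers $[-1,N+1]^2$. Write $Z_x$ for the group at the grid point $x$, and give its vertices the \emph{position} $x$. For each component of $G-V(W_0)$ with a neighbour in $W_0$, give all its vertices the position of one such neighbour. Thus every vertex with position $x$ is joined to $Z_x$ by a path of vertices with position $x$.

Let $H$ be a subgraph of the grid with all degrees $2$ or $3$. Its \emph{lift} $\widehat H\subseteq W_0$ consists of the edges corresponding to those of $H$, together with the minimal subtree of each $Z_x$ that connects their ends. The lift is a subdivision of $H$.

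\begin{lemma}\label{lem:lift}
Let $H\subseteq[-\frac12,N+\frac12]^2$ be a lattice wall and let $I\subseteq[q]$. Suppose that all vertices positioned in the closed disk bounded by the perimeter of $H$ have colours only in $I$. Suppose also that, for each brick of $H$, every colour of $I$ occurs on a vertex positioned in the open disk bounded by that brick. Then $W_1\coloneqq\widehat H$ satisfies the conclusion of Theorem~\ref{thm:upper}.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:flat} ii), $W_1$ is flat with the same witness as $W_0$.

Let $C$ be a cycle of $H$. The $\eta$-lattice uses every third line of the grid. So the grid points strictly inside $C$ induce a connected graph containing a $4$-cycle, and so do the grid points strictly outside $C$. By Lemma~\ref{lem:flat} i), the vertices positioned strictly inside $C$ lie in one component $G_C$ of $G-V(\widehat C)$, and those positioned strictly outside $C$ lie in a different component. In particular, all of $G_C$ is positioned in the closed disk bounded by $C$.

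Let $C$ be the perimeter of $H$. The connected graph $W_1-V(\widehat C)$ meets $G_C$. So the compass of $W_1$ is formed by $\widehat C$ and the bridge of $G_C$, and it carries no colour outside $I$. Next let $B$ be a brick of $H$. The connected graph $W_1-V(\widehat B)$ has a vertex positioned strictly outside $B$, so it is disjoint from $G_B$. Thus $G_B$ avoids $\widehat C$. Since $G_B$ meets $G_C$, it is contained in $G_C$. Hence $G_B$ belongs to the interior of $\widehat B$, which therefore carries all colours of $I$. So $W_1$ is homogeneous.

Finally, let $(A,A')$ be a separation in the tangle of $W_1$. Then $|A\cap A'|<k$, and $A'\setminus A$ contains a horizontal path $P$ of $W_1$. The corresponding path of $H$ spans at least $3k$ steps of the grid in one direction. So $P$ meets at least $k$ horizontal paths or at least $k$ vertical paths of $W_0$. One of them avoids $A\cap A'$ and hence lies in $A'\setminus A$. The same holds for a path of $W_0$ in the other direction that avoids $A\cap A'$. Thus $(A,A')$ is in the tangle of $W_0$.
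\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $v\in\Z^2\cap[0,N]^2$, let $\psi(v)$ be the set of all colours on vertices positioned in the block of $v$. If $\psi(v)=\emptyset$ for some $v$, draw the elementary $k$-wall with edges of length $\eta$ in that block. This is a lattice wall, and Lemma~\ref{lem:lift} applies with $I=\emptyset$.

Otherwise $\psi$ is a board. Proposition~\ref{prop:system} gives a rainbow system, and Lemma~\ref{lem:wrap} gives a lattice wall $H$. The set $V(\Gamma)^{+1}$ is covered by the blocks of its integer points. So \textbf{S1} and \textbf{S2} imply the hypotheses of Lemma~\ref{lem:lift}, and $\widehat H$ is the required wall.

The positions, the board, and the lift are computed in time $\mathsf{poly}(q+k)\cdot(|G|+\|G\|)$. Everything else takes place in lattices of size $\mathsf{poly}(q+k)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
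All our examples use the same graph. Draw the elementary $n$-wall on the sphere and subdivide each edge once to obtain $W_0$. For each face $F$, including the outer one, add a vertex $z_F$ adjacent to all vertices on its boundary. Call this planar graph $G$. The wall $W_0$ is flat: put the outer vertex into a vortex and give every other edge its own cell. To \emph{colour a face} $F$ means to colour $z_F$. Two faces are \emph{adjacent} if they share an edge, and distances between faces refer to this adjacency.

Every cycle of $W_0$ has exactly two bridges in $G$, one on each side. Let $W_1\subseteq W_0$ be any $k$-wall, and let $\Omega$ be the open face of $W_1$ bounded by its perimeter. Then the compass of $W_1$ is the part of $G$ outside $\Omega$, and the interior of a brick is the part of $G$ in the face it bounds. Call a face of $W_0$ \emph{exterior} if it lies in $\Omega$. If $W_1$ is homogeneous, we thus have:
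\begin{quote}
$(\dagger)$\quad A colour that is missing from the interior of some brick of $W_1$ occurs only in $\Omega$.
\end{quote}

\subsection{Building fences}
Let $h=2^\nu$ be the largest power of two that is at most $\max\{1,k/4\}$, so $h\geq k/8$. The bricks $(i,j)$ of $W_1$ with $h\leq i,j\leq k-h$ are \emph{central}. There are at least $4h^2$ of them. The \emph{core} of $W_1$ is the set of faces of $W_0$ inside central bricks; it is connected under adjacency.

The indices of adjacent bricks differ by at most one in each coordinate. Only bricks with an index $1$ or $k-1$ meet the perimeter. Hence a face of $W_0$ inside brick $(i,j)$ of $W_1$ has distance at least $\min\{i,j,k-i,k-j\}$ from every exterior face. This distance is at least $h$ for faces of the core. If $k\geq4$, it is greater than $h$ for faces inside brick $(2h,2h)$.

In this subsection we index the inner faces of $W_0$ by $\{0,\dots,n-2\}^2$. Two of them are adjacent if their indices agree in one coordinate and differ by one in the other. Cutting the index set into squares of side $\alpha h$, starting at the origin, gives the \emph{$\alpha$-boxes}. We say that $W_1$ is \emph{$\alpha$-confined} if its core lies in a single $\alpha$-box. No $k$-wall is $1$-confined, since a $1$-box has only $h^2$ faces.

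\begin{lemma}\label{lem:fence}
Let $\alpha\geq\beta\geq1$ and $t\geq1$ be powers of two with $t\leq\alpha$ and $\alpha^2\leq\beta t^2h^2$. Then $G$ has a colouring with $2t-1$ colours in which every $\alpha$-confined homogeneous $k$-wall is $\beta$-confined. Colour $1$ occurs exactly on the outer face and on at most $2h^2$ faces of each $\alpha$-box.
\end{lemma}
\begin{proof}
The \emph{fence} consists of the inner faces with a coordinate divisible by $\beta h$. A \emph{post} is an inner face with one coordinate divisible by $\beta h$ and the other divisible by $th$. Each $\alpha$-box contains at most $2(\alpha/\beta)(\alpha/t)\leq2th^2$ posts. Give each post one of the colours $1,\dots,t$, using each colour at most $2h^2$ times per $\alpha$-box. Give the outer face colour $1$.

For $0\leq i\leq t-1$, let $Y_i$ be the set of inner faces whose index has $\ell_1$-distance at most $ih$ from that of a post. For $i\in[t-1]$, put colour $t+i$ on all faces of $Y_i$ if $k\geq4$. If $k=3$, put it instead on all vertices of $W_0$ that lie on the boundary of a face of $Y_{i-1}$.

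Let $W_1$ be homogeneous and $\alpha$-confined. We show by induction that all faces of $Y_i$ are exterior. Each of the colours $1,\dots,t$ occurs at most $2h^2$ times in the core, so it misses a central brick. By $(\dagger)$, all posts are exterior, which is the case $i=0$. Now suppose that the faces of $Y_{i-1}$ are exterior.

If $k\geq4$, every face of $Y_i$ is within distance $h$ of an exterior face. So colour $t+i$ misses brick $(2h,2h)$, and $(\dagger)$ applies. If $k=3$, then $h=1$ and the vertices of colour $t+i$ lie in the closure of $\Omega$. They are in the interior of no brick, so by $(\dagger)$ they lie in $\Omega$. Hence all faces incident with them are exterior, and these include $Y_i$.

Rounding one coordinate down shows that every face of the fence has $\ell_1$-distance at most $th-1$ from a post. So it is within distance $h-1$ of $Y_{t-1}$, and it is not in the core. The core is a connected set of inner faces that avoids the fence. Therefore it lies in a single $\beta$-box.
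\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A \emph{chain} is a sequence $1=\alpha_0\leq\alpha_1\leq\dots\leq\alpha_m$ with $m\geq1$, together with numbers $t_1,\dots,t_m$, such that each triple $(\alpha,\beta,t)=(\alpha_j,\alpha_{j-1},t_j)$ satisfies the hypothesis of Lemma~\ref{lem:fence}. Its \emph{cost} is $\sum_j(2t_j-1)$. We claim that a chain of cost at most $q$ gives
\[
f(q,k)>\alpha_mh.
\]
This is trivial if $\alpha_mh<k$. Otherwise let $n\coloneqq\alpha_mh+1$, so that the inner faces form a single $\alpha_m$-box. Superimpose the $m$ colourings, using disjoint sets of colours. Suppose that $W_1\subseteq W_0$ is a homogeneous $k$-wall. It is then homogeneous for each of the $m$ colourings. Colour $1$ of the $m$th colouring occurs on at most $2h^2+1<4h^2$ faces, so the outer face is exterior by $(\dagger)$. Thus $W_1$ is $\alpha_m$-confined. Applying Lemma~\ref{lem:fence} $m$ times shows that it is $1$-confined, a contradiction.

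\medskip\noindent\textbf{Few colours.}
Take $t_j=1$ and $\alpha_j=2^{x_j}$, where $x_j\coloneqq2\nu-\lceil2^{1-j}\nu\rceil$. Then $x_0=0$ and $x_j=\lfloor x_{j-1}/2\rfloor+\nu$, so $\alpha_j^2\leq\alpha_{j-1}h^2$. The first $q$ steps form a chain of cost $q$. Hence
\[
f(q,k)>2^{x_q}h\geq\tfrac12\,h^{3-2^{1-q}}.
\]
Since $h\geq k/8$, this proves the theorem when $q-\log\log k<10$.

\medskip\noindent\textbf{Many colours.}
Let $d\coloneqq q-\log\log k\geq10$. Follow the above chain for $j_0\coloneqq\lceil\log\log k\rceil+1$ steps. Then $2^{1-j_0}\nu\leq1$, so $\alpha_{j_0}\in\{h^2/2,h^2\}$. In the first case, one step with $t=2$ leads to $h^2$ at cost $3$.

For $i=0,\dots,r-1$, we now step from $\beta=4^ih^2$ to $\alpha=4^{i+1}h^2$ with $t=2^{i+2}$. These values satisfy $t\leq\alpha$ and $\alpha^2=\beta t^2h^2$. The total cost is less than $j_0+2^{r+3}$. We have $q-j_0\geq d-2\geq8$, so there is a largest $r\geq0$ with $2^{r+3}\leq q-j_0$. It satisfies $2^{r+4}>d/2$, and therefore
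\[
f(q,k)>4^rh^3\geq2^{-10}d^2h^3\geq2^{-19}g(q,k).\qedhere
\]
\end{proof}

For $k\geq4$ the construction colours only faces. So the lower bound also holds if colours may be placed only on the vertices $z_F$.

\subsection{Subwalls}
The last example colours the columns according to the familiar ruler sequence.

\begin{proposition}\label{prop:subwall}
For all $q\geq2$ and $k\geq3$, there is a planar $q$-colorful graph with a flat $(k-1)^q$-wall that has no homogeneous $k$-subwall.
\end{proposition}
\begin{proof}
Let $n\coloneqq(k-1)^q$. For $(i,j)\in[n-1]^2$, give brick $(i,j)$ of $W_0$ the largest colour $a$ such that $(k-1)^{a-1}$ divides $j$. The bricks in one layer of a $k$-subwall cover $k-1$ consecutive intervals of columns. Let $a$ be the largest colour in these columns. If the subwall is homogeneous, each interval contains a multiple of $(k-1)^{a-1}$. Their union then contains $k-1$ consecutive such multiples. One of these is divisible by $(k-1)^a$, contrary to the choice of $a$.
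\end{proof}

\section{Conclusion}
Theorems~\ref{thm:upper} and~\ref{thm:lower} determine the price of homogeneity up to an absolute factor for all $q\geq1$ and $k\geq3$. We have not tried to optimise this factor.

The lower bound concerns walls in which every colour of the compass reaches every brick. An application that can work with less, for example with homogeneity only among the central bricks, may get by with a smaller wall.

Our proof also does not homogenise \textsl{flat transactions}. This problem was raised in \cite{GSW26} as a step towards polynomial bounds for the apex and colorful variants of the Graph Minor Structure Theorem; see also \cite{GPW26}. The two ends of a transaction are fixed, whereas our procedure is free to move to any part of the wall. It would be interesting to know whether the flow argument of Lemma~\ref{lem:step} has an analogue in that setting.

\end{document}
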